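\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PRP}{\mathrm{PRP}}
\newcommand{\CCpos}{CC[$\geq 1$]}
\newcommand{\sm}{\setminus}

\title{The Decidability Frontier of Parameterized Reachability in Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine on which classes of static topologies the safety of protocols with
selective broadcast can be verified. For an arbitrary class of finite graphs,
parameterized reachability of a control state is decidable if and only if the
graphs of the class, labelled from any finite set, are well-quasi-ordered by the
induced subgraph relation. The decidable cases take polynomial time when
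connected components have bounded size, and are Ackermann-hard otherwise. For
hereditary classes we also classify queries that test the absence of a state.
\end{abstract}

\section{Introduction}

In an ad hoc network a message reaches the neighbours of its sender, and no node
knows who its neighbours are. A standard model places a copy of one finite
automaton on each node of a graph~\cite{DSZ10}. The basic safety question is
\emph{control state reachability}: is there a network, of any size, in which
some node can reach a given error state?

The answer depends on what is assumed about the topology. When links may change
freely, Delzanno, Sangnier, Traverso and Zavattaro showed that the problem is
\textsc{PTime}-complete, and NP-complete if the query can also require states to
be absent~\cite{DSTZ12}. When links are static it is undecidable~\cite{DSZ10},
and research has turned to restricted classes of graphs. The problem is
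decidable on cliques~\cite{EFM99}, on graphs whose simple paths have bounded
length~\cite{DSZ10}, and on a common extension of the two~\cite{DSZ11}. It is
undecidable on graphs of bounded diameter~\cite{DSZ11}. Each positive result
rests on a well-quasi-order on labelled graphs, and each negative result on an
encoding designed for the class at hand.

In this paper we settle the question for all classes of static topologies. Call
a class \emph{labelled well-quasi-ordered} (lwqo) if, for every finite set of
labels, its labelled graphs are well-quasi-ordered as induced subgraphs. We
prove that \emph{control state reachability is decidable on a class of graphs if
and only if the class is lwqo} (Theorem~\ref{thm:main}). No closure or
computability assumption is made on the class. We then obtain the following
classification for the two kinds of parameterized queries of~\cite{DSTZ12}
(Theorem~\ref{thm:cost}). The last column concerns infinite classes closed under
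induced subgraphs.

\begin{center}
\begin{tabular}{l|l|l}
Class of topologies & Presence of states & Presence and absence\\\hline
bounded components & in \textsc{PTime} & NP-complete\\
unbounded components, lwqo\ & decidable, Ackermann-hard\ & undecidable\\
not lwqo & undecidable & undecidable
\end{tabular}
\end{center}

The main contribution is the last row. We first show that a class that is not
lwqo contains long sequences of nodes, called threads, that a central controller
could use as a tape. An anonymous network has no such controller, and in general
it cannot elect one, because an execution can be replayed on every cover of its
graph~\cite{Ang80}. We show that a class that is not lwqo either contains all
paths as induced subgraphs, in which case no controller is needed, or admits a
finite-state election that is safe on the whole class and succeeds on graphs
with long threads.

\medskip\noindent
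{\bf Related Work.}
The exact complexity is known for cliques~\cite{SS13} and for topologies of
bounded depth~\cite{BS26}. Directed acyclic topologies are studied
in~\cite{AAR13}, and restrictions on the protocol in~\cite{GSS24}. We know of no
earlier characterization of the decidable classes. Lasota conjectured a
dichotomy of the same shape for Petri nets with homogeneous data
\cite{Las16,LP20}; that model has central control, so election does not arise.

Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} proved that hereditary lwqo
classes have bounded clique-width, and Dumas and Lopez~\cite{DL26} described the
obstructions to lwqo under bounded clique-width. Section~\ref{sec:threads}
proves a variant of these results with an obstruction that behaves well under
covers. The plan of excluding well-linked sets by means of small witnesses is
that of~\cite{DMT26}, and the layers in Lemma~\ref{lem:width} are a weak form of
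the patterns of Brignall and Cocks~\cite{BC23} used there. Cuts of low rank are
viewed as closed sets of a digraph in~\cite{BPPSS25}. Our use of linked
decompositions follows~\cite{GGW02,Oum08}. The decision procedure is the usual
backward search~\cite{ACJT96,DSZ10}, and Lemma~\ref{lem:sync} adapts the
synchronizers of~\cite{Awe85,EW13}.

\section{A Model for Static Ad Hoc Networks}

\subsection{Syntax and semantics}

Graphs are finite, simple and undirected, and classes of graphs are closed under
isomorphism. For a graph $G=\tuple{V,E}$ and $X\subseteq V$, we write $G[X]$ for
the induced subgraph and $N[X]$ for the set of nodes that are in $X$ or adjacent
to $X$. A class is \emph{hereditary} if it is closed under induced subgraphs. We
use the model of~\cite{DSTZ12} without its movement rule.

\begin{definition}
A \emph{process} $\cP=\tuple{Q,\Sigma,R,Q_0}$ consists of finite sets $Q$ of
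states and $\Sigma$ of messages, initial states $Q_0\subseteq Q$, and rules
$R\subseteq Q\times\{!!a,??a\mid a\in\Sigma\}\times Q$. For all $q$ and $a$
there is at least one rule $\tuple{q,??a,q'}$.
\end{definition}

A \emph{configuration} is a graph, its \emph{topology}, with nodes labelled in
$Q$. It is \emph{initial} if all labels are in $Q_0$. In a step
$\gamma\to\gamma'$, one node applies a rule $\tuple{q,!!a,q'}$ and each of its
neighbours applies a rule labelled $??a$. The other nodes and the topology do
not change.

\subsection{Parameterized Reachability Problems}

A \emph{constraint} is built with $\wedge$ and $\vee$ from the atoms $\#q\geq1$
(some node is in state $q$) and $\#q=0$ (no node is). As in~\cite{DSTZ12}, CC is
the set of all constraints and \CCpos\ the set of those without atoms $\#q=0$.
For a fixed class $\cC$ of graphs, the problem $\PRP(\cC)$ is the following.
\begin{description}
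\item[Input:] A process $\cP$ and a constraint $\varphi$.
\item[Output:] Yes, if some initial configuration with topology in $\cC$ can
reach a configuration that satisfies $\varphi$.
\end{description}
Control state reachability is the case of a single atom $\#q\geq 1$.

An \emph{embedding} of labelled graphs is an injection that preserves labels,
adjacency and non-adjacency. We write $\gamma\sqsubseteq\gamma'$ if $\gamma$
embeds in $\gamma'$.

\begin{definition}
A class $\cC$ is \emph{lwqo} if every infinite sequence
$\gamma_1,\gamma_2,\ldots$ of graphs of $\cC$, labelled from a common finite
set, has indices $i<j$ with $\gamma_i\sqsubseteq\gamma_j$.
\end{definition}

Since receptions are always enabled, steps are \emph{monotone}: if
$\gamma_1\to\gamma_2$ and $\gamma_1\sqsubseteq\gamma_1'$, then
$\gamma_1'\to\gamma_2'$ for some $\gamma_2'\sqsupseteq\gamma_2$. Closing $\cC$
under induced subgraphs therefore does not change the answers for constraints in
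\CCpos. It does not change whether $\cC$ is lwqo either, since deleted nodes can
be marked with an extra label. For these constraints we may thus assume that
$\cC$ is hereditary. The next lemma is well known~\cite{Pou72,DRT10}.

\begin{lemma}\label{lem:basis}
For every hereditary lwqo class $\cW$ there is an integer $s$ such that a graph
is in $\cW$ whenever all its induced subgraphs with at most $s$ nodes are.
\end{lemma}
\begin{proof}
Otherwise there are minimal non-members $G_1,G_2,\ldots$ of increasing size.
Delete one node from each and label the remaining nodes by their adjacency to
it. The resulting graphs are in $\cW$, so one embeds in a later one. This
extends to an embedding of $G_i$ in $G_j$, against the minimality of $G_j$.\qed
\end{proof}

\subsection{Round algorithms}

We describe our reductions as synchronous algorithms in which any node may stop
at any time. A \emph{round algorithm} has a finite set $\Lambda$ of states,
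initial and accepting states $\Lambda_0,F\subseteq\Lambda$, and a function
$\delta:\Lambda\times\{0,1,2\}^\Lambda\to2^\Lambda$ whose value is empty on
accepting states. A \emph{run} on $\tuple{V,E}$ consists of sets
$V\supseteq V_0\supseteq\dots\supseteq V_N$ and maps $\lambda_r:V_r\to\Lambda$
such that $\lambda_0(v)\in\Lambda_0$ for $v\in V_0$ and
$\lambda_{r+1}(v)\in\delta(\lambda_r(v),\nu)$ for $v\in V_{r+1}$. Here $\nu(a)$
is the number, capped at $2$, of neighbours $u\in V_r$ of $v$ with
$\lambda_r(u)=a$. A node \emph{accepts} if it enters $F$. It \emph{stops} if it
drops out of the sets $V_r$ without accepting, and it \emph{must stop} if
$\delta$ offers it no state.

\begin{lemma}\label{lem:sync}
From a round algorithm one can compute, in exponential time, a process with a
state $q_f$ such that the following holds on every graph. A set of nodes is the
set of accepting nodes of some run iff it is the set of nodes in state $q_f$ in
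some reachable configuration.
\end{lemma}
\begin{proof}
A node announces its state $a$ for round $r$ by broadcasting $(r\bmod3,a)$. It
is \emph{at level} $r$ if its last announcement was for round $r$, and at level
$-1$ initially. At level $r$ it stores $r\bmod 3$, its announced state if any,
and capped counts of the announcements received for rounds $r$ and $r+1$. At any
time it may announce a state for round $r+1$, chosen in $\Lambda_0$ if $r=-1$
and otherwise by $\delta$ from the counts for round $r$. If this state is
accepting, it moves to $q_f$. If it receives a message tagged $r+2\bmod3$, it
moves to a dead state. The dead state and $q_f$ are silent and are never left.
Nodes in other states are \emph{live}.

The levels of adjacent live nodes always differ by at most one. Indeed, under
this invariant a live node at level $r$ only receives announcements for rounds
$r$, $r+1$ and $r+2$. The tags tell these apart, and the last kind kills it.

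Given an execution, let $V_r$ be the set of nodes that announce a state for
round $r$. When $v$ announces round $r+1$, every neighbour that has not yet
announced round $r$ ceases to be live. So $v$ has counted exactly its neighbours
in $V_r$, and the announcements form a run. Conversely, a run is reproduced by
letting the nodes of $V_0$ announce, then those of $V_1$, and so on.\qed
\end{proof}

\section{Topologies without a Well-Quasi-Order}\label{sec:threads}

In this section we find, in every class that is not lwqo, the structure that
will serve as a tape. A node \emph{distinguishes} two other nodes if it is
adjacent to exactly one of them.

\begin{definition}
A \emph{$k$-thread} is a sequence $x_1,\ldots,x_n$ of distinct nodes of a graph,
coloured with at most $k$ colours, such that any $x_i,x_j$ with $i<j$ and the
same colour are distinguished by some $x_h$ with $i-k\leq h<i$. A class
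\emph{has long threads} if, for some $k$, its graphs contain arbitrarily long
$k$-threads.
\end{definition}

The colour of $x_1$ occurs only once, and we take it to be $1$. The
\emph{profile} of a node after $x_1,\ldots,x_{i-1}$ consists of its colour and
of $k$ bits giving its adjacency to $x_{i-1},\ldots,x_{i-k}$, with $0$ for
indices below $1$. The definition says that no later node of the thread has the
same profile after $x_1,\ldots,x_{i-1}$ as $x_i$.

A prefix of a $k$-thread is a $k$-thread. The graph induced by a $k$-thread has
at most $k$ components, because the first nodes of two components have different
colours. The subsequence lying in one component is again a $k$-thread. Hence a
$k$-thread of length at least $kn$ contains a \emph{connected} $k$-thread with
between $n$ and $kn$ nodes.

\begin{lemma}\label{lem:easy}
A hereditary class with long threads is not lwqo.
\end{lemma}
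\begin{proof}
In the graph induced by a $k$-thread, label $x_i$ with its colour and with the
profile of $x_{i+1}$ after $x_1,\ldots,x_i$, using an end marker instead of the
profile if $i=n$. By induction on $i$, an embedding into a longer thread
labelled in the same way sends $x_i$ to the $i$th node. This is impossible for
$i=n$.\qed
\end{proof}

For the converse we use cut-rank. Let $M$ be the adjacency matrix of
$G=\tuple{V,E}$ over the two-element field. Let $\rho(X,Y)$ be the rank of the
submatrix $M[X,Y]$, and let $\rho(X)=\rho(X,V\sm X)$. Ranks of submatrices
satisfy (see~\cite{OS06})
\begin{equation}\label{eq:sub}
\rho(X,Y)+\rho(X',Y')\geq\rho(X\cup X',Y\cap Y')+\rho(X\cap X',Y\cup Y').
\end{equation}
A set $U$ is \emph{well-linked} if $\rho(X)\geq\min(|U\cap X|,|U\sm X|)$ for all
$X\subseteq V$. Its subsets are then well-linked too. A \emph{decomposition} of
$G$ is a rooted binary tree whose vertices, called \emph{blocks}, are subsets of
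$V$. The root is $V$, the leaves are the singletons, and each inner block is the
disjoint union of its two children. We need two published results.

\begin{description}
\item[(F1)] If a non-empty graph has no well-linked set of size $w$, it has a
decomposition in which all blocks satisfy $\rho\leq w$ and, for all blocks
$Y\subseteq X$, the minimum of $\rho(Z)$ over $Y\subseteq Z\subseteq X$ is
attained at a block.

The rank-width is at most $w$ by \cite[Thm.~5.2]{OS06}. The decomposition is the
linked branch-decomposition of \cite[Thm.~2.1]{GGW02}, taken after adding an
isolated node and rooted at that node.

\item[(F2)] (Lemma on cubic trees \cite[Sect.~3]{GGW02}.) Take a countable
family of finite rooted binary trees whose vertices have weights in a finite
linear order. Let $\preceq$ be a quasi-order on the vertices with no infinite
strictly descending sequence. Suppose that $Y\preceq X$ whenever $X$ is an
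ancestor of $Y$ of the same weight and no vertex between them has smaller
weight. If the leaves are well-quasi-ordered and the roots are not, there is an
infinite antichain $X_0,X_1,\ldots$ of inner vertices whose left children form a
non-decreasing sequence, and whose right children do too.
\end{description}

In Lemmas~\ref{lem:witness}--\ref{lem:wqo}, $\cC$ is a hereditary class without
long threads.

\begin{lemma}\label{lem:witness}
There is a function $g$ with the following property. Let $G\in\cC$ and
$A\subseteq B\subseteq V$, and suppose that $\rho(X)\geq p$ whenever
$A\subseteq X\subseteq B$. Then some set $H$ of at most $g(p)$ nodes satisfies
$\rho(H\cap X,H\sm X)\geq p$ for all these $X$.
\end{lemma}
\begin{proof}
We use induction on $p$, with $H=\emptyset$ for $p=0$. Assume the hypothesis for
$p+1$ and take $H$ for $p$. For each pair $I,J$ of disjoint $p$-element subsets
of $H$ with $M[I,J]$ invertible, put
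\[f(u,v)=M[u,J]\,M[I,J]^{-1}M[I,v],\]
which is $0$ if $p=0$. Draw an arc from $u$ to $v\neq u$ when
$M[u,v]\neq f(u,v)$. No arc starts in $I$ or ends in $J$.

The set $X$ of nodes reachable from $A$ has $\rho(X)\leq p$, since $M$ agrees
with $f$ on $X\times(V\sm X)$. So there is a directed path from $A$ to $V\sm B$.
Let $x_1,\ldots,x_n$ be a shortest one. Give $x_1$ its own colour and colour
every other $x_i$ with the vector $M[I,x_i]$. If $1<i<j$ and $x_i,x_j$ have the
same colour, then $f(x_{i-1},x_i)=f(x_{i-1},x_j)$. There is an arc from
$x_{i-1}$ to $x_i$ and none to $x_j$, so $x_{i-1}$ distinguishes them. The path
is thus a $(2^p+1)$-thread, and its length is bounded in terms of $p$.

Add one such path to $H$ for each pair $I,J$. Now let $A\subseteq X\subseteq B$.
By induction there is a pair with $I\subseteq X$ and $J\cap X=\emptyset$. Its
path has an arc from some $u\in X$ to some $v\notin X$. The matrix
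$M[I\cup\{u\},J\cup\{v\}]$ is invertible, because the Schur complement
$M[u,v]-f(u,v)$ is non-zero.\qed
\end{proof}

Applying the lemma to each bipartition of a well-linked set gives a function $h$
with the following property. If $U$ is well-linked in $G\in\cC$ and $|U|=m$,
there is a \emph{witness} $H\supseteq U$ of size at most $h(m)$ such that $U$ is
well-linked in every induced subgraph of $G$ that contains $H$.

\begin{lemma}\label{lem:width}
The well-linked sets of graphs in $\cC$ have bounded size.
\end{lemma}
\begin{proof}
An \emph{$m$-link} in $G$ is a triple $(S,D,U)$ of sets of nodes such that
$S\cap D=\emptyset$, the set $U\subseteq D$ has size $m$ and is well-linked in
$G[D]$, and
\[\rho(S\cup Z,D\sm Z)\geq m\quad\text{for all }Z\subseteq D\sm U.\]
A well-linked set $W$ of size $m+h(m)$ yields an $m$-link: choose $U\subseteq W$
of size $m$, choose $S\subseteq W$ of size $m$ outside a witness for $U$, and
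put $D=V\sm S$. If the lemma fails, $\cC$ therefore contains $m$-links for all
$m$.

A node is \emph{mixed} on a set if it distinguishes two of its elements. Let
$m\geq1$ and $m^+=2m\cdot2^{h(m)}$. We claim that for every $m^+$-link $(S,D,U)$
there are a set $L\subseteq S$ of size $2m$ and an $m$-link $(S',D',U')$, where
$S'$ is the set of nodes of $D$ mixed on $L$ and $D'=D\sm S'$.

For $T\subseteq S$ put $r(T)=\min_{Z\subseteq D\sm U}\rho(T\cup Z,D\sm Z)$. This
function vanishes on $\emptyset$, grows by $0$ or $1$ when an element is added,
and is submodular by~\eqref{eq:sub}. It is thus the rank function of a matroid,
and $r(S)\geq m^+$. Choose $U'\subseteq U$ of size $m$ and a witness $H$ for
$U'$ in $G[D]$. An independent set of the matroid of size $m^+$ contains a set
$L$ of $2m$ nodes with the same neighbours in $H$. Then $r(L)=2m$ and
$H\subseteq D'$, so $U'$ is well-linked in $G[D']$.

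Let $Z'\subseteq D'\sm U'$, $X=S'\cup Z'$ and $d=\rho(X,D\sm X)$. We have to
show $d\geq m$, so suppose $d<m$. Since $U$ is well-linked in $G[D]$ and
$|U\sm X|\geq m$, we have $|U\cap X|\leq d$. All nodes of $L$ have the same
neighbours in $D\sm X$. With $Z=X\sm U$ we get
\[2m=r(L)\leq\rho(L\cup Z,D\sm Z)\leq\rho(L\cup X,D\sm X)+d\leq2d+1<2m.\]
This proves the claim.

Starting from a large enough link and applying the claim $n$ times, we obtain
disjoint sets $L_1,\ldots,L_n$ of size at least two. Every node of $L_{i+1}$ is
mixed on $L_i$, and no node of $L_j$ with $j>i+1$ is.

Two nodes $u,v$ mixed on a set distinguish a common pair in it. Indeed, let $u$
distinguish $a,b$. If $v$ does not, take $c$ that $v$ distinguishes from both;
then $u$ distinguishes $c$ from $a$ or from $b$. Going down from $i=n$, we can
therefore choose distinct $a_i,b_i\in L_i$ that are distinguished by both
$a_{i+1}$ and $b_{i+1}$. Give $a_1$ and $b_1$ their own colours, the other $a_i$
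a third colour, and the other $b_i$ a fourth. For $1<i<j$ the node $a_i$
distinguishes $a_{i-1},b_{i-1}$ and $a_j$ does not, so one of $a_{i-1},b_{i-1}$
distinguishes $a_i,a_j$. The same holds for $b_i,b_j$. Hence
$a_1,b_1,\ldots,a_n,b_n$ is a $4$-thread. As $n$ is arbitrary, this is a
contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:wqo}
The class $\cC$ is lwqo.
\end{lemma}
\begin{proof}
Suppose that in some infinite sequence of graphs of $\cC$, labelled from a
finite set, no graph embeds in a later one. By Lemma~\ref{lem:width} they have
decompositions as in (F1) with a common $w$. For a block $X$ and $u,v\in X$,
write $u\equiv_Xv$ if $u$ and $v$ have the same neighbours outside $X$. This
equivalence has at most $2^w$ classes. For blocks $Y,X$ of any of the
decompositions, write $Y\preceq X$ if the labelled graph induced by $Y$ has an
embedding $\iota$ in the one induced by $X$ such that $u\equiv_Yv$ iff
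$\iota(u)\equiv_X\iota(v)$. This quasi-order has no infinite strictly descending
sequence. The leaves are well-quasi-ordered and the roots are not.

We now define weights. Let $Y$ be a block and $r=\rho(Y)$. Walk up from $Y$ as
long as the blocks satisfy $\rho\geq r$, and let
$Y=Y_0\subset\dots\subset Y_q$ be the blocks met with $\rho=r$. Call an index
$i<q$ \emph{defective} if $\rho(Y_i,V\sm Y_{i+1})<r$. By (F1),
Lemma~\ref{lem:witness} applies with $A=Y_0$, $B=Y_q$ and $p=r$, and gives a set
$H$. If $Y_{i+1}\sm Y_i$ misses $H$, then
\[\rho(Y_i,V\sm Y_{i+1})\geq\rho(H\cap Y_i,H\sm Y_i)\geq r.\]
So the number $e$ of defective indices is at most $g(r)$. Give $Y$ the weight
$(r,e)$, and order weights lexicographically.

Let $X$ be an ancestor of $Y$ of the same weight, with no smaller weight in
between. Then $X=Y_j$ for some $j$, and no $i<j$ is defective. For each $i<j$
the columns of $M[Y_i,V\sm Y_i]$ are thus spanned by those outside $Y_{i+1}$, so
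$\equiv_{Y_{i+1}}$ and $\equiv_{Y_i}$ agree on $Y_i$. The inclusion map shows
that $Y\preceq X$.

Hence (F2) gives an antichain $X_0,X_1,\ldots$ with embeddings between
successive left children and between successive right children. After dropping a
prefix, the number of classes is constant on each side, so these embeddings
induce bijections between classes. Number the classes compatibly with the
bijections. For each $i$, adjacency between the two children of $X_i$ depends
only on their classes, and each class of $\equiv_{X_i}$ is a union of such
classes. Record both facts in a table. Two indices $i<j$ have the same table,
and the composed embeddings of the children then show $X_i\preceq X_j$, a
contradiction.\qed
\end{proof}

Lemmas~\ref{lem:easy} and~\ref{lem:wqo} give the characterization we need.

\begin{proposition}\label{prop:threads}
A hereditary class is lwqo iff it does not have long threads.
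\end{proposition}

\section{PRP for Constraints in \CCpos}

We begin with the lower bound. There are two cases, according to whether the
class contains all paths. The first is essentially that of~\cite{DSZ10}. We give
a short proof, since the reduction has to be sound on all graphs of the class.

\begin{proposition}\label{prop:paths}
If $\cC$ contains all paths, control state reachability on $\cC$ is undecidable.
\end{proposition}
\begin{proof}
Consider a cellular automaton with cells $0,1,2,\ldots$, in which each cell is
updated from its own state and those of the adjacent cells. Cell $0$ starts in a
special state and the others are blank. Such automata simulate Turing machines,
so it is undecidable whether cell $0$ ever enters a given final state.

In our round algorithm each node guesses a number modulo $3$ and whether it is
an \emph{origin}. Origins behave as cell $0$, and the other nodes as initially
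blank cells. In every round a node numbered $i$ needs exactly one neighbour
numbered $i+1$, and this neighbour must not be an origin. Unless it is an origin
itself, it also needs exactly one neighbour numbered $i-1$. It updates its cell
from these neighbours, and must stop if the conditions fail. An origin accepts
when its cell enters the final state.

If cell $0$ enters the final state at time $N$, a node can accept on the path
with $N+1$ nodes. Conversely, let an origin $v_0$ accept in round $N$ on any
graph. For $j<N$, given $v_j\in V_{N-j}$, let $v_{j+1}$ be its neighbour in
$V_{N-j-1}$ with the next number. In all rounds up to $N-j$, the node $v_j$
updates its cell from $v_{j+1}$ and, if $j>0$, from $v_{j-1}$. By induction on
$r$, for $j+r\leq N$ it holds in round $r$ the state of cell $j$ at time $r$. So
cell $0$ enters the final state.\qed
\end{proof}

\subsection{Electing a leader}

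A \emph{$\mu$-fold cover} of a graph $T$, for $\mu\geq1$, is obtained by
replacing each node with a set of $\mu$ nodes, its \emph{fibre}, and each edge
with a perfect matching between the two fibres. The edges of the matching are
the \emph{lifts} of the edge. A failed election will produce a cover, so we
first show that threads survive in covers.

\begin{lemma}\label{lem:cover}
Let $T$ be the graph induced by a connected $k$-thread of length $n$, and let
$A$ be a $\mu$-fold cover of $T$.
\begin{description}
\item[(i)] $A$ contains a $(k+1)\mu$-thread of length $n$.
\item[(ii)] If $A$ has no well-linked set of size $w$, it contains a $k'$-thread
of length $n$, where $k'$ depends only on $k$ and $w$.
\end{description}
\end{lemma}
\begin{proof}
Fix a refinement of the colouring of the thread with at most $k_1\geq k$
colours. Call an edge of $T$ \emph{useful} if one of its ends distinguishes the
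other end from some node of the same refined colour as that other end. Suppose
that a set $X$ of nodes of $A$ meets every fibre in at least one and at most $b$
nodes, and that no lift of a useful edge leaves $X$. List $X$ fibre by fibre, in
the order of the thread. Colour each node with the refined colour of its fibre
and its position among the nodes of $X$ in that fibre.

This list is a $(k_1+1)b$-thread. Indeed, let $u,v$ have the same colour and lie
over $x_i,x_j$ with $i<j$. Some $x_h$ with $i-k\leq h<i$ is adjacent to exactly
one of $x_i,x_j$, and this edge is useful. Its lift at $u$ or $v$ ends at a node
of $X$ over $x_h$, which distinguishes $u,v$ and precedes $u$ by fewer than
$(k+1)b$ positions. Taking all nodes of $A$ and $k_1=k$ proves (i).

For (ii), put $c=2^w$, $k_1=k4^c$ and $\Delta=ck_1$. By (i) we may assume
$\mu>\Delta$. In a decomposition of $A$ given by (F1), let $X$ be a minimal
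block that meets some fibre in more than $\Delta$ nodes. It is not a leaf, so it
meets every fibre in at most $2\Delta$ nodes.

Split $X$ into at most $c$ classes $X_a$, each with a common set $Y_a$ of
neighbours outside $X$. Let $\pi$ be the projection from $A$ to $T$. Refine the
colour of each node of $T$ by its membership in the sets $\pi(X_a)$ and
$\pi(Y_a)$, which gives at most $k_1$ colours. Suppose that a lift of an edge
$xy$ leaves $X$, say with $x\in\pi(X_a)$ and $y\in\pi(Y_a)$. Every node of
$\pi(X_a)$ is adjacent to every node of $\pi(Y_a)$. So $x$ is adjacent to all
nodes coloured like $y$, and conversely, and $xy$ is not useful.

It remains to show that $X$ meets every fibre. Let $m(x)$ be the number of nodes
of $X$ over $x$. We have just seen that $m$ is constant along useful edges. Our
sequence is a $k_1$-thread in the graph of useful edges, so this graph has at
most $k_1$ components. Along any edge $xy$ of $T$ the value of $m$ changes by at
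most $c$. Indeed, two lifts that leave $X$ from the fibre of $x$ start in
different classes $X_a$, since no node has two neighbours in one fibre. As $T$
is connected, any two values of $m$ differ by at most $ck_1=\Delta$. One value
exceeds $\Delta$, so all are positive.\qed
\end{proof}

The next lemma is the central step of the proof. Each candidate leader checks
that it belongs to a cover of one fixed graph $K$. We choose $K$ so that no
connected graph of the class has room for two candidates.

\begin{lemma}\label{lem:elect}
Let $\cC$ be a hereditary class that is not lwqo and does not contain the path
with $t$ nodes. There are an integer $k$ and a round algorithm that designates
some nodes of $V_t$ as \emph{leaders}, such that:
\begin{description}
\item[(i)] in every run on a graph $G\in\cC$, each component of $G[V_t]$
contains at most one leader;
\item[(ii)] for every $n$, some connected graph of $\cC$ with a $k$-thread of
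length $n$ has a run in which no node stops and there is a leader.
\end{description}
\end{lemma}
\begin{proof}
Shortest paths are induced, so connected graphs of $\cC$ have diameter at most
$t-2$.

\smallskip\noindent\emph{Antennas.}
For $\ell\geq0$, consider the graphs obtained from a connected graph of $\cC$ by
deleting a ball of radius $\ell$. Let $\cD_\ell$ be the class of their induced
subgraphs. By Proposition~\ref{prop:threads}, $\cC$ has long threads, which we
may take connected. Deleting their last nodes shows that $\cD_0$ has long
threads and is not lwqo. The class $\cD_t$ contains only the empty graph. Let
$\ell\geq1$ be least such that $\cW=\cD_\ell$ is lwqo, and take $s$ for $\cW$
from Lemma~\ref{lem:basis}.

An \emph{antenna} is an induced path $P=p_1\cdots p_\ell$ in which only $p_\ell$
may have neighbours outside $P$. The set $N[P]$ is then the ball of radius
$\ell$ around $p_1$. Antennas are \emph{separated} if their sets $N[P]$ are
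pairwise disjoint. We have:
\begin{quote}
$(*)$ A connected graph of $\cC$ with more than $s$ separated antennas is in
$\cW$.
\end{quote}
Indeed, any set of at most $s$ nodes misses one of the balls, and so induces a
graph of $\cW$.

Let $\cC_m$ be the class of connected graphs of $\cC$ that have $m$ separated
antennas. By $(*)$, $\cC_{s+1}$ does not have long threads. We show that $\cC_1$
does. The class $\cD_{\ell-1}$ is not lwqo, so it has long connected threads.
Each of them lies in a connected graph of $\cC$, at distance at least $\ell$
from some node $z$. Take a shortest path from $z$ to the thread and keep its
last $\ell$ nodes outside the thread. Together with the thread they induce a
connected graph in which they form an antenna.

\smallskip\noindent\emph{The core.}
Let $m\geq1$ be largest such that $\cC_m$ has long threads. Fix $k$ and graphs
$A_n\in\cC_m$, each with $m$ marked separated antennas and a $k$-thread of
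length $n$. Choose $n_0$ so large that:
\begin{description}
\item[(a)] $\cW$ contains no cover of a graph induced by a connected $k$-thread
of length at least $n_0$;
\item[(b)] no graph of $\cC_{m+1}$ contains a $(k+1)s$-thread of length $n_0$.
\end{description}
Condition (a) can be met because $\cW$ does not have long threads, by
Lemma~\ref{lem:width} applied to $\cW$ and by Lemma~\ref{lem:cover}(ii).
Condition (b) can be met by the choice of $m$.

For $n\geq kn_0$, select in $A_n$ the marked antennas, a connected $k$-thread
with between $n_0$ and $kn_0$ nodes, and a shortest path from each antenna to
this thread. These nodes induce a connected graph of size bounded independently
of $n$. So one graph $K$, with the same marked antennas and thread, occurs for
infinitely many $n$. Let $T$ be the subgraph of $K$ induced by that thread.

\smallskip\noindent\emph{The algorithm.}
In round $0$ each node guesses a \emph{role}, which is a node of $K$ or the
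symbol $\bot$. Nodes with a role in $K$ are \emph{core nodes}. In each of the
next $t$ rounds a node must stop unless the following tests succeed.
\begin{itemize}
\item A node with role $a$ in $K$ has, for each node $b$ of $K$, exactly one
neighbour with role $b$ if $ab$ is an edge of $K$, and none otherwise.
\item A node whose role is one of $p_1,\ldots,p_{\ell-1}$ in a marked antenna
has no neighbour with role $\bot$.
\item A node with role $\bot$ has at most one neighbour whose role lies on a
marked antenna.
\end{itemize}
The leaders are the nodes of $V_t$ with one fixed role in $K$. If $K$ occurs in
$A_n$, give its nodes their own roles and all other nodes the role $\bot$. All
tests succeed, which proves (ii).

\smallskip\noindent\emph{Uniqueness.}
Take a run on $G\in\cC$ and a component $Y$ of $G[V_t]$ that contains a leader.
A core node of $V_{i+1}$ has the same number of core neighbours in $V_0$ as in
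$V_i$, so all its core neighbours are in $V_i$. For a core node $v\in Y$, let
$K_v$ be its component in the graph induced by the core nodes of $V_0$. Since
$K_v$ has diameter at most $t-2$, it lies in $V_1$.

Let $A$ be the graph induced by $Y$ and all these $K_v$. It is connected and
belongs to $\cC$, and each of its nodes passed the tests with respect to $V_0$.
By the first test and the connectivity of $K$, the core nodes of $A$ induce a
$\mu$-fold cover of $K$ for some $\mu\geq1$. It suffices to prove $\mu=1$.

Each marked antenna lifts to $\mu$ disjoint paths with no edges between them.
These are antennas of $A$ by the first two tests. We check that all $\mu m$ of
them are separated. Let $x\in N[P]\cap N[P']$ for lifted antennas $P,P'$. If $x$
has role $\bot$, the third test gives $P=P'$. Otherwise $P$ and $P'$ lift the
same antenna, because the marked antennas of $K$ are separated. If the role of
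$x$ lies on this antenna, then $x$ lies on one lift and has no neighbour on
another. If it does not, then $x$ can only be adjacent to the last node of a
lift, and it has only one neighbour with that role. In both cases $P=P'$.

If $\mu>s$, then $A\in\cW$ by $(*)$. But $A$ contains an induced cover of $T$,
which contradicts (a). If $2\leq\mu\leq s$, then $A\in\cC_{m+1}$, and
Lemma~\ref{lem:cover}(i) applied to the cover of $T$ contradicts (b). Hence
$\mu=1$.\qed
\end{proof}

\subsection{Simulating a machine on a thread}

\begin{proposition}\label{prop:nopaths}
If $\cC$ is hereditary, is not lwqo, and does not contain all paths, control
state reachability on $\cC$ is undecidable.
\end{proposition}
\begin{proof}
A \emph{cyclic machine} has a finite control and a circular tape of $n$
initially blank cells. In each step it rewrites the current cell and moves to
the next one. It is undecidable whether such a machine accepts for some $n$: it
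can simulate a Turing machine by repeated turns around the tape, and block if
space runs out. We build a round algorithm in which some node can accept on some
graph of $\cC$ iff a given cyclic machine accepts for some $n$. By
Lemma~\ref{lem:sync} this is enough.

Take $t$ and $k$ as in Lemma~\ref{lem:elect} and run the election. Each leader
then creates a \emph{token} that carries the control state of the machine. A
\emph{hop} takes three rounds. First some nodes volunteer. Then the holder may
release the token if exactly one of its neighbours has volunteered. Finally a
volunteer that sees a release takes the token. The token may be lost, but it is
never duplicated.

Each node guesses a colour in $\{0,\ldots,k\}$. It keeps a tape cell, a flag
\emph{visited}, a memory of $k$ bits, and an initially empty register. Its
current profile is its colour together with its memory. An \emph{order} is
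either a profile with a non-zero colour, which it \emph{demands}, or the word
\emph{restart}, which demands $(1,0^k)$. The nodes repeat the following
\emph{phase}, which has a fixed number of rounds.
\begin{enumerate}
\item Every node guesses an order, and must stop if a neighbour has guessed a
different one. In the first phase the order is \emph{restart}. In later phases
the token holder writes the order in its register if this is empty, and
otherwise must stop unless the two agree. On \emph{restart} every node clears
its flag and its memory.
\item The token makes at most $t$ hops.
\item The holder must stop unless it is unvisited and has the demanded profile.
Every other unvisited node with this profile must stop.
\item The holder is now \emph{selected}. It marks itself visited, performs one
step of the machine on its cell, and accepts if the machine does. Every node
shifts into its memory a bit that tells whether a neighbour was selected in this
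phase.
\end{enumerate}

Suppose that the machine accepts with $n$ cells. Take the graph and the thread
$x_1,\ldots,x_n$ of Lemma~\ref{lem:elect}(ii), and give colour $0$ to the nodes
outside the thread. Select $x_1,\ldots,x_n,x_1,\ldots$ in turn, ordering
\emph{restart} for $x_1$ and the profile of $x_i$ after $x_1,\ldots,x_{i-1}$ for
$i>1$. The token can reach each node, since the diameter is less than $t$. By
the definition of a thread no node has to stop, and the simulation accepts.

Conversely, suppose that a node accepts in phase $N$ on some $G\in\cC$. Its
component of $G[V_t]$ contains a single token by Lemma~\ref{lem:elect}(i), and
other components have no influence on it after round $t$. Let $y_1,\ldots,y_N$
be the nodes selected in it, and let $o_i$ be the order guessed by the holder at
the start of phase $i$. The nodes that hold the token from then on form a
connected set, and all of them pass step~1 of phase $i$. So they all guessed
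$o_i$. It follows that $y_j$ obeyed $o_1,\ldots,o_j$. Up to phase $j$, its flag
and profile are therefore correct with respect to the sequence of nodes selected
since the last \emph{restart}.

Let $o_{n+1}$ be the second \emph{restart}, or let $n=N$ if there is none. The
nodes $y_1,\ldots,y_n$ are distinct. We show by induction on $j$ that $o_j=o_i$
and $y_j=y_i$, where $1\leq i\leq n$ and $i\equiv j\pmod n$. Let $j>n$. If
$j=n+1$, then $o_j=o_1$ by definition. Otherwise $y_{j-1}=y_{j-1-n}$, and its
register enforces $o_j=o_{j-n}=o_i$. In both phases $i$ and $j$, the nodes
already selected since the last \emph{restart} are $y_1,\ldots,y_{i-1}$. The
node $y_j$ is unvisited and has the demanded profile in phase $j$, so the same
was true of it in phase $i$. It did not stop in step~3 of that phase, and hence
$y_j=y_i$.

The token has thus executed an accepting computation on the circular tape
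$y_1,\ldots,y_n$.\qed
\end{proof}

\subsection{The decidable classes}

We now give the matching decision procedure.

\begin{proposition}\label{prop:dec}
If $\cC$ is hereditary and lwqo, $\PRP(\cC)$ restricted to \CCpos\ is decidable.
\end{proposition}
\begin{proof}
Membership in $\cC$ is decidable by Lemma~\ref{lem:basis}. Let $U_i$ be the set
of configurations with topology in $\cC$ that can reach $\varphi$ in at most $i$
steps. By monotonicity, $U_i$ is upward closed among these configurations. Its
minimal elements have at most $i+|Q|$ nodes, since it suffices to keep the
senders and one node for each state present at the end. They can therefore be
computed, and we can test whether $U_{i+1}=U_i$. Since $\cC$ is lwqo this
happens for some $i$, and the sequence is constant from then on. The answer is
yes iff some minimal element of $U_i$ is initial.\qed
\end{proof}

Applying Propositions~\ref{prop:paths}--\ref{prop:dec} to the hereditary closure
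of the class gives our main result.

\begin{theorem}\label{thm:main}
For every class $\cC$ of finite graphs the following are equivalent:
\begin{enumerate}
\item control state reachability on $\cC$ is decidable;
\item $\PRP(\cC)$ restricted to \CCpos\ is decidable;
\item $\cC$ is lwqo.
\end{enumerate}
\end{theorem}

For hereditary classes, condition~3 need only be checked with two
labels~\cite{DL26,DMT26}. The theorem turns results of graph theory into results
on verification. For example, the graphs with no induced copy of a graph $H$
form an lwqo class exactly when $H$ is an induced subgraph of the path with four
nodes~\cite{Dam90,AL15}. So this is exactly when control state reachability is
decidable on them. In particular, the problem is undecidable on graphs with no
induced path on five nodes, and on graphs in which any three nodes span an edge.

\section{Complexity of PRP}

A class has \emph{bounded components} if the connected components of its graphs
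have bounded size. We start with lower bounds for the other classes. They use
the usual encoding of counters by numbers of nodes, as on
cliques~\cite{DSZ11,SS13}. Ackermann-hardness is meant under exponential-time
reductions.

\begin{proposition}\label{prop:ack}
Let $\cC$ be hereditary with unbounded components. Control state reachability on
$\cC$ is Ackermann-hard, and $\PRP(\cC)$ for CC is undecidable.
\end{proposition}
\begin{proof}
Every large connected graph has a large induced path, star or clique
\cite[Sect.~9.4]{Die}. So $\cC$ contains all paths, all stars or all cliques. In
the first case the proof of Proposition~\ref{prop:paths} gives a reduction from
the halting problem. In the other cases we simulate a counter machine by a round
algorithm.

Each node guesses whether it is a controller or a helper. A helper must stop
unless exactly one of its neighbours is a controller, and it ignores other
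helpers. It is either free, as it is initially, or assigned to a counter. A
controller displays one instruction at a time. For an increment, any free
helpers may join the counter and signal. For a decrement, any helpers in the
counter may become free and signal. In both cases the controller must stop
unless exactly one neighbour signals. For a reset, all helpers in the counter
become free. The controller accepts when the machine reaches its final state.

On any graph, the number of running helpers of a controller in a counter is at
most the true value of that counter. So the instructions that a controller
completes form a computation. Conversely, every computation can be simulated on
a large star or clique. State reachability for machines with increments,
decrements and resets is Ackermann-hard~\cite{Sch10}, which gives the first
claim.

For the second, replace resets with zero tests, on which every helper in the
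tested counter must stop. Let a helper accept when it sees its controller
accept. The constraint $\#q_f\geq1\wedge\bigwedge_{q\neq q_f}\#q=0$ says that
the graph is non-empty and all its nodes accept. Then no helper stops and the
simulation is exact. This is a reduction from the halting problem for counter
machines~\cite{Min67}.\qed
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $\cC$ be hereditary with bounded components. Then $\PRP(\cC)$ is in
\textsc{PTime} for \CCpos\ and in NP for CC. It is NP-hard for CC if $\cC$
contains arbitrarily large graphs.
\end{proposition}
\begin{proof}
The reduction from SAT in~\cite{DSTZ12} uses only internal moves, so it works on
any class with arbitrarily large graphs.

For the upper bounds, $\cC$ has a finite number $d$ of connected graphs up to
isomorphism. Counting components identifies $\cC$ with a downward closed subset
of $\mathbb N^d$. Such a set is a finite union of boxes, in which each
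coordinate is either free or bounded by a constant. Components evolve
independently, and the reachable configurations of a fixed graph can be listed
in polynomial time.

For \CCpos, treat each box in turn. Compute the set $S$ of states reachable in
components of the free types; with enough copies, all of them can be present at
once. For each reachable configuration of the largest graph formed by the
bounded types, add its states to $S$ and evaluate $\varphi$. For CC, a
satisfying configuration still satisfies $\varphi$ if we keep one component for
each state present. So we can guess at most $|Q|$ components and a reachable
configuration of each, and check $\varphi$ and membership in a box.\qed
\end{proof}

Together with Theorem~\ref{thm:main}, these bounds give the classification
announced in the introduction.

\begin{theorem}\label{thm:cost}
Let $\cC$ be a class of finite graphs. For constraints in \CCpos, $\PRP(\cC)$ is
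in \textsc{PTime} if $\cC$ has bounded components, decidable and Ackermann-hard
if $\cC$ is lwqo with unbounded components, and undecidable otherwise. If $\cC$
is hereditary and contains arbitrarily large graphs, $\PRP(\cC)$ for constraints
in CC is NP-complete if $\cC$ has bounded components, and undecidable otherwise.
\end{theorem}

\section{Conclusion}

We have characterized the classes of static topologies on which parameterized
reachability is decidable. The well-quasi-order behind the known decidability
results is necessary: if any algorithm decides control state reachability on a
class, then backward search does. The procedure depends on the class only
through a finite list of forbidden induced subgraphs.

The polynomial and NP bounds of~\cite{DSTZ12} for mobile networks have no static
counterpart once connected components can be arbitrarily large. No such class
admits even a primitive recursive algorithm. Above the Ackermann lower bound the
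exact complexity varies with the class~\cite{SS13,BS26}, and we have not
determined it in general.

\begin{thebibliography}{99}

\bibitem{AAR13} P.~A. Abdulla, M.~F. Atig, O.~Rezine. Verification of directed
acyclic ad hoc networks. FMOODS/FORTE 2013.

\bibitem{ACJT96} P.~A. Abdulla, K.~\v{C}er\=ans, B.~Jonsson, Y.-K. Tsay. General
decidability theorems for infinite-state systems. LICS 1996.

\bibitem{Ang80} D.~Angluin. Local and global properties in networks of
processors. STOC 1980.

\bibitem{AL15} A.~Atminas, V.~Lozin. Labelled induced subgraphs and
well-quasi-ordering. Order 32, 2015.

\bibitem{Awe85} B.~Awerbuch. Complexity of network synchronization. J. ACM 32,
1985.

\bibitem{BS26} A.~R. Balasubramanian, F.~Schmidt. The complexity of nested reset
counter systems. arXiv:2605.14850, 2026.

\bibitem{BPPSS25} M.~Boja\'nczyk, M.~Pilipczuk, W.~Przybyszewski,
M.~Soko{\l}owski, G.~Stamoulis. Low rank MSO. arXiv preprint, 2025.

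\bibitem{BC23} R.~Brignall, D.~Cocks. A framework for minimal hereditary classes
of graphs of unbounded clique-width. SIAM J. Discrete Math. 37, 2023.

\bibitem{DRT10} J.~Daligault, M.~Rao, S.~Thomass\'e. Well-quasi-order of relabel
functions. Order 27, 2010.

\bibitem{Dam90} P.~Damaschke. Induced subgraphs and well-quasi-ordering.
J. Graph Theory 14, 1990.

\bibitem{DSTZ12} G.~Delzanno, A.~Sangnier, R.~Traverso, G.~Zavattaro. The cost
of parameterized reachability in mobile ad hoc networks. arXiv preprint,
February 2012.

\bibitem{DSZ10} G.~Delzanno, A.~Sangnier, G.~Zavattaro. Parameterized
verification of ad hoc networks. CONCUR 2010.

\bibitem{DSZ11} G.~Delzanno, A.~Sangnier, G.~Zavattaro. On the power of cliques
in the parameterized verification of ad hoc networks. FoSSaCS 2011.

\bibitem{Die} R.~Diestel. Graph Theory, 5th edition. Springer, 2017.

\bibitem{DL26} M.~Dumas, A.~Lopez. Well-quasi-ordered classes of bounded
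clique-width. arXiv:2601.18571, 2026.

\bibitem{DMT26} J.~Duron, N.~M\"ahlmann, S.~Toru\'nczyk. Hereditary 2-WQO graph
classes have bounded clique-width. arXiv:2607.10939, 2026.

\bibitem{EW13} Y.~Emek, R.~Wattenhofer. Stone age distributed computing.
PODC 2013.

\bibitem{EFM99} J.~Esparza, A.~Finkel, R.~Mayr. On the verification of broadcast
protocols. LICS 1999.

\bibitem{GGW02} J.~F. Geelen, A.~M.~H. Gerards, G.~Whittle. Branch-width and
well-quasi-ordering in matroids and graphs. J. Combin. Theory Ser. B 84, 2002.
Correction by the authors, 2006.

\bibitem{GSS24} L.~Guillou, A.~Sangnier, N.~Sznajder. Phase-bounded broadcast
networks over topologies of communication. CONCUR 2024.

\bibitem{Las16} S.~Lasota. Decidability border for Petri nets with data: WQO
dichotomy conjecture. Petri Nets 2016.

\bibitem{LP20} S.~Lasota, R.~Pi\'orkowski. WQO dichotomy for 3-graphs.
Inf. Comput. 275, 2020.

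\bibitem{Min67} M.~Minsky. Computation: Finite and Infinite Machines.
Prentice-Hall, 1967.

\bibitem{Oum08} S.~Oum. Rank-width and well-quasi-ordering. SIAM J. Discrete
Math. 22, 2008.

\bibitem{OS06} S.~Oum, P.~Seymour. Approximating clique-width and branch-width.
J. Combin. Theory Ser. B 96, 2006.

\bibitem{Pou72} M.~Pouzet. Un bel ordre d'abritement et ses rapports avec les
bornes d'une multirelation. C. R. Acad. Sci. Paris 274, 1972.

\bibitem{SS13} S.~Schmitz, Ph.~Schnoebelen. The power of well-structured
systems. CONCUR 2013.

\bibitem{Sch10} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter
machines and reset Petri nets. MFCS 2010.

\end{thebibliography}
\end{document}
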